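# Optimal Sample Complexity of Clustering Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given sample access to $k$ distributions on $[n]$ that form $d$ hidden clusters. Distributions within a cluster are equal, and distributions in different clusters are $\varepsilon$-far in total variation. We determine, up to a universal constant factor, how many samples are needed to recover the clusters with probability $1-\delta$. The bound is tight jointly in $n$, $k$, $d$, $\varepsilon$, $\delta$ and the smallest cluster size $r$. Kumar, Pote and Scarlett determined it up to a factor $\log k$ for constant $d$ and $\delta$, and asked for the dependence on $\delta$ and on $d$. We close the gap and answer both questions. We also settle the two-cluster problem in which one distribution is known.

## 1 Introduction

A warehouse holds $k$ random number generators from $d$ production runs, and the labels have been lost. Generators from one run behave identically, while different runs behave noticeably differently. How many outputs must we inspect to sort the stock?

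Kumar, Pote and Scarlett [KPS25] introduced this problem to distribution testing. We consider two of their settings.

- In **Variant I**, there are two clusters and one of the two distributions is known. The other cluster has size $r$.
- In **Variant II**, all $d\ge2$ distributions are unknown. The smallest cluster has size $r$.

Their algorithms first find an exemplar of each cluster and then classify the remaining distributions. We determine the exact order of the cost of both stages. Write $r_*=\min(r,k-r)$ and
$$
L=\log\frac d\delta,\qquad K=\frac{k}{dr},\qquad
\ell=\begin{cases}\log(2r_*/\delta)&d=2,\\ \log(k/\delta)&d\ge3,\end{cases}
$$
$$
\lambda(z)=L+\min(r,L)\cdot\min(L,\log z).
$$
The two costs are
$$
T_1=\frac kr\cdot\frac{\sqrt{n\,\lambda(k/r)}}{\varepsilon^2}+d\left(\frac{n^2K^2\lambda(K)}{\varepsilon^4}\right)^{1/3},\qquad
T_2=\frac{k\ell}{\varepsilon^2}+\frac{\sqrt{ndk\ell}}{\varepsilon^2}+\left(\frac{n^2d^2k\ell}{\varepsilon^4}\right)^{1/3}.
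$$
**In Variant I, all cube-root terms are omitted, here and below.**

**Theorem 1.** Let $d\ge2$, $k\ge2d$ and $\delta\in(0,1/3]$. In both variants the following hold, with universal implied constants.

(a) For every $\varepsilon\in(0,1]$, there is an algorithm that is not given $r$ and that, with probability at least $1-\delta$, outputs the true partition after $O(T_1+T_2)$ samples.

(b) Let $\varepsilon\le1/50$. Let $n\ge2$ if $d=2$, and $n\ge C\log d$ otherwise, where $C$ is a universal constant. Every algorithm with success probability $1-\delta$ needs $\Omega(T_1+T_2)$ samples, even if it is adaptive and knows $r$.

| Term | Lower bound [KPS25] | Upper bound [KPS25] | Theorem 1 |
|---|---|---|---|
| $k\sqrt n/(r\varepsilon^2)$ | $1$ | $\log k$ | $1$ |
| $(nk/(r\varepsilon^2))^{2/3}$ | $1$ | $\log k$ | $1$ |
| $k/\varepsilon^2$ | $1$ | $\log k$ | $\log 2r_*$ |
| $\sqrt{nk}/\varepsilon^2$ | $1$ | $(\log k)^{1/2}$ | $(\log 2r_*)^{1/2}$ |
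| $(n^2k/\varepsilon^4)^{1/3}$ | $1$ | $(\log k)^{1/3}$ | $(\log 2r_*)^{1/3}$ |

*Table 1. The factor multiplying each term in the special case $d=2$, $\delta=1/3$.*

### 1.1 Related Work

**Clustering distributions.** [KPS25] lists three open problems: the dependence on $\delta$, the dependence on $d$, and the value of adaptivity. The same authors resolved the third up to logarithmic factors [KPS26]. Theorem 1 addresses the first two.

**Distribution testing.** We use the flattening technique of [DK16] and the high-confidence closeness statistic of [DGKPP21], whose mean we analyze by the method of [CS22]. Classification relies on the separating sets of [GHP23] and on the empirical-subset test of [ACLST22], which [KPS25] adapted to clustering. Our hard distributions combine the perturbations of [P08] with heavy elements [BV15, DK16], as in [KPS26].

**Bandits and noisy queries.** [YHTS25] studies the expected cost of clustering as $\delta\to0$ with the instance fixed. For Gaussian arms separated in Euclidean distance, [TCGV24] obtains analogues of the first two terms of $T_2$, with a matching lower bound for balanced clusters. That paper and [GM15] use tests of doubling length, which we also borrow. The rate $k\log(r/\delta)$, and its attainment by random walks with unequal stopping thresholds, come from noisy threshold computation and counting [FRPU94, GLX25].

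### 1.2 Summary of Our Contributions

- We give a search procedure that tests pooled samples from several distributions. It is a scan test in the spirit of [BI13], and it can save a polynomial factor when $\delta$ is small.
- We prove that this procedure is optimal, including its logarithmic factor, against adaptive algorithms. The main new tool is Lemma 9.
- We give matching bounds for classification, for every $d$ and $\delta$.

**Organisation.** Section 2 fixes the model. Sections 3 and 4 prove the two parts of Theorem 1, and Section 5 lists remaining questions. The appendices contain the deferred proofs.

### 1.3 Discussion of Our Results

For constant $\delta$ and $d=2$, Table 1 shows that both earlier bounds could be improved. Searching needs no logarithm, while classification needs the logarithm of the minority size.

For small $\delta$, repetition is far from optimal. Consider Variant I with $r\asymp L\asymp k^{1/3}$ and $n\ge k$. Repeating the algorithm of [KPS25] gives the bound $O(k\sqrt n\log k/\varepsilon^2)$. The optimum is $\Theta(k^{5/6}\sqrt{n\log k}/\varepsilon^2)$.

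For $d$ clusters of equal size, the complexity is $\Theta(T_2)$. It grows with $d$ as $1$, $d^{1/2}$ or $d^{2/3}$, depending on the domain size.

## 2 Problem Setup

We call the indices $i\in[k]$ *arms*.

> **The Distribution Clustering Problem**
>
> **Input:** The parameters $n,k,d,\varepsilon,\delta$, and adaptive sample access to distributions $D_1,\dots,D_k$ on $[n]$.
>
> **Promise:** The arms split into $d$ nonempty clusters. Within a cluster $D_i=D_{i'}$, and across clusters $d_{\rm TV}(D_i,D_{i'})\ge\varepsilon$.
>
> **Goal:** Output this partition with probability at least $1-\delta$.

The sample complexity is the smallest total budget that suffices for all instances with the given parameters. In Variant I, this is a worst case over the known distribution $Q$.

Logarithms are natural. The letters $C,c$ and the symbols $\lesssim,\gtrsim,\asymp$ refer to universal constants. Put
$$
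F(x)=\frac{x+\sqrt{nx}}{\varepsilon^2}+\left(\frac{n^2x}{\varepsilon^4}\right)^{1/3}.
$$
Then $T_2=dF(k\ell/d)$, and $t^{1/3}F(x)\le F(tx)\le tF(x)$ for $t\ge1$. Note also that $1\le L\le\ell$.

## 3 Algorithms for Clustering

It suffices to achieve failure probability $O(\delta)$, since rescaling $\delta$ by a constant changes $T_1+T_2$ by a constant factor.

We charge each Poisson-sized batch its mean. By generating all batch sizes from one Poisson process, we see that a total charge of at most $B$, where $B\ge L$, uses at most $9B$ samples except with probability $e^{-L}$.

### 3.1 Testing Subroutines

Let $X,X'$ be histograms of $\mathrm{Poi}(s)$ samples from $D$, and let $Y,Y'$ be such histograms for $Q$, all independent. The statistic of [DGKPP21] is
$$
Z=\sum_x\big(|X_x-Y_x|+|X'_x-Y'_x|-|X_x-X'_x|-|Y_x-Y'_x|\big).
$$
The next two lemmas are proved in Appendix A.

**Lemma 2.** Let $D,Q$ be distributions on at most $10n$ points, and let $1\le M\le n$. Suppose that
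$$
V:=\sum_x\min\{sQ(x),\,s^2Q(x)^2\}\le 34s^2/M. \tag{1}
$$
Comparing $Z$ with a threshold that depends only on $(n,s,\varepsilon)$ distinguishes $D=Q$ from $d_{\rm TV}(D,Q)\ge\varepsilon$ with error at most $\exp(-c\min\{s\varepsilon^2,\ s^2\varepsilon^4M/n^2\})$.

A *sketch* splits each domain element into pieces, and sends each sample to a uniformly random piece of its element. This preserves total variation distance.

**Lemma 3.** For $M\ge1$, one can build a *size-$M$ sketch* of $Q$ at cost $O(M)$ that is *good* with probability at least $1-2e^{-3L}$. Here good means that the new domain has at most $10n$ points, and that the image of $Q$ satisfies (1), with $\min(M,n)$ in place of $M$, for all $s\ge3L$. If $Q$ is known, a good sketch of any size is free.

Given a good sketch, we can therefore test $D$ against $Q$ with error $e^{-a}$, using four fresh batches of mean size
$$
s(a,M)=C\big(n\sqrt{a/M}+\sqrt{na}+a+L\big)/\varepsilon^2 .
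$$
In Variant I we take $M=\infty$ at no cost. Without any sketch, (1) holds for $M=\min(n,s)$. So in either variant, a single test with error $e^{-a}$, where $a\ge L$, costs $O(F(a))$.

**Ladders.** Fix $1\le a\le a^+$. A *ladder* runs the test with errors $e^{-2^ta}$ for $t=1,2,\dots$, using one sketch and fresh samples each time. It says *same* as soon as a test accepts. It says *different* after a rejection with $2^ta\ge a^+$.

**Lemma 4.** Suppose that the sketches are good and have size $M$.

(i) If $D=Q$, a ladder errs with probability at most $e^{-a^+}$. If $d_{\rm TV}(D,Q)\ge\varepsilon$, it errs with probability at most $e^{-a}$.

(ii) Consider at most $J$ adaptively chosen ladders, at most $d$ of which say *different*. With probability at least $1-e^{-L}$, their total cost is $O\big((J+L/a+da^+/a)\,s(a,M)\big)$.

*Proof.* Part (i) follows from the stopping rule and $\sum_{t\ge1}e^{-2^ta}\le e^{-a}$.

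For (ii), a ladder that stops at step $t$ costs $O(2^ts(a,M))$. If it says *different*, then $2^t\lesssim a^+/a$. Let $W=2^t$ if it says *same* at step $t$, and $W=0$ if it says *different*. For $t\ge2$, the event $W=2^t$ requires an error at step $t-1$ or $t$. Hence, conditionally on the past,
$$
\mathbb E e^{aW/4}\le e^{a/2}+\sum_{t\ge2}e^{-2^{t-2}a}\le e^{2a}.
$$
Markov's inequality gives $\sum W\le8J+4L/a$ with probability at least $1-e^{-L}$. ∎

We also need the following published result, in which $F$ includes its cube-root term.

**Lemma 5** ([GHP23, Section 3.1.1]). Let $d_{\rm TV}(P,Q)\ge\varepsilon$, $x\ge1$ and $s\ge CF(x)$. From $\mathrm{Poi}(s)$ samples of each distribution, one can compute a set $A$ such that, with probability at least $1-e^{-x}$,
$$
P(A)-Q(A)\ge\gamma:=c\varepsilon^2\min\{s/n,\ \sqrt{s/n},\ 1/\varepsilon\}.
$$

For $s=CF(x)$, checking the three terms of the minimum gives $\gamma^2\gtrsim x/F(x)$.

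### 3.2 Stage 1: Find One of Each

Let $B_0=dF(kL/d)$ if $d=2$, and $B_0=T_2$ if $d\ge3$. This quantity does not depend on $r$, and $dF(kL/d)\le B_0\le T_2$.

**Proposition 6.** Suppose we are given a positive integer $r\le k/d$ such that every cluster with unknown distribution has at least $r$ arms. With probability $1-O(\delta)$, we can find an exemplar of every cluster at cost $O(T_1+B_0)$.

*Proof.* The first exemplar is arm 1, or the known $Q$ in Variant I. A cluster is *discovered* once it has an exemplar.

Samples from an exemplar have the same law whichever arm of its cluster was chosen. We may therefore regard them as generated in advance, in separate streams for each cluster and each purpose. Each union bound below is then over a fixed family of events.

**Cells.** We maintain a set of arms $G_v$, the *cell* of $v$, for each exemplar $v$. The cells satisfy:

$(\ast)$ $G_v$ contains no arm from a discovered cluster other than that of $v$, and each undiscovered cluster lies entirely inside some cell.

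With one exemplar, take $G_v=[k]$. This is all that is needed for $d=2$.

For $d\ge3$, apply Lemma 5 with $x=2k\ell/d$ to every pair of exemplars, using one batch per exemplar. Also draw $C\ell/\gamma^2$ samples from every arm, once. The total cost is $O(T_2)$. With probability $1-O(\delta)$, all the sets have gap at least $\gamma$, and, by Hoeffding's inequality, all their empirical masses $\hat D_i(A)$ are accurate to within $\gamma/10$.

Let $\rho(i,i')=\max_A|\hat D_i(A)-\hat D_{i'}(A)|$, where $A$ ranges over the sets built so far. Then $\rho\le\gamma/5$ within a cluster, and $\rho\ge4\gamma/5$ between different discovered clusters. An arm at distance more than $\gamma/5$ from every exemplar is undiscovered, and we make it an exemplar at once. When no such arm remains, the cells $G_v=\{i:\rho(i,v)\le2\gamma/5\}$ satisfy $(\ast)$ by the triangle inequality.

**The pool.** Set
$$
j=\min(\lceil r/2\rceil,\lceil L\rceil)\asymp\min(r,L),\qquad a=3L/j\ge1 .
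$$
Put each arm into a *pool* independently with probability $\min(1,CL/r)$. By Chernoff bounds, with probability $1-O(\delta)$, every unknown cluster has at least $2j-1$ pool arms, and the pool has size $m\lesssim jdK$. Condition on such a pool. Note that $jdK\le k$.

**Case 1: $K\ge e^L$.** Here $\lambda(K)\asymp\lambda(k/r)\asymp jL$, and $d,j\le K$. Give each exemplar a sketch of size $M=(n^2K^2jL/\varepsilon^4)^{1/3}$, and set $a^+=3L+\log m\lesssim\log K$.

Repeatedly choose an untested pair $(i,v)$ with $i$ a pool arm in $G_v$, and run a ladder on $i$ against $v$. If it says *different*, make $i$ an exemplar and update the cells. Stop when there are $d$ exemplars.

By Lemmas 3 and 4(i), with probability $1-O(\delta)$ the sketches are good and the following hold.

- None of the at most $m$ ladders that compare an arm with the exemplar of its own cluster says *different*.
- For each ordered pair of distinct clusters, the first $j$ ladders that compare arms of the first with the exemplar of the second do not all say *same*. This fails with probability at most $d^2e^{-aj}\le\delta$.

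By $(\ast)$ and the first item, every new exemplar comes from an undiscovered cluster. By $(\ast)$ and the second item, the procedure cannot run out of pairs while a cluster is undiscovered. It runs at most $m+d^2j\lesssim jdK$ ladders. By Lemma 4(ii), its cost is
$$
O\big(jdK\,s(a,M)+dM\big)=O\Big(dM+\frac kr\frac{\sqrt{njL}}{\varepsilon^2}+\frac{kL}{\varepsilon^2}\Big)=O(T_1+B_0).
$$

**Case 2: $K<e^L$.** Now $\log(dK)\le2L$, so
$$
\lambda_1:=\lambda(dK)\asymp L+j\log(dK),\qquad \lambda_2:=\lambda(K)\asymp L+j\log K .
$$
Set
$$
M=(n^2K^2\lambda_2/\varepsilon^4)^{1/3},\qquad s=C\big(n\sqrt{\lambda_2/M}+\sqrt{n\lambda_1}+\lambda_1\big)/\varepsilon^2 .
$$
Draw two $\mathrm{Poi}(s/j)$ batches from every pool arm, once. Merging the batches of any $j$ arms gives two $\mathrm{Poi}(s)$ batches from the average of their distributions.

Each exemplar has a *level* $t$, initially 1. On entering level $t$, it receives a fresh sketch of size $tM$ and fresh histograms $Y,Y'$. It *flags* a set of $j$ pool arms if the test of Lemma 2 rejects on their merged batches. If these arms lie in one cluster and the sketch is good, the test errs with probability at most $\exp(-C'\min\{t\lambda_2,\lambda_1\})$. We can make $C'$ as large as we like by increasing $C$.

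Until there are $d$ exemplars, repeat the following steps.

1. Find an exemplar $v$ and a set of $2j-1$ pool arms in $G_v$, all of whose $j$-subsets are flagged by $v$.
2. Run ladders on these arms against $v$. Use $a^+=4L$ and a separate sketch of $v$ of size $M'=(n^2jL/\varepsilon^4)^{1/3}$.
3. At the first answer *different*, make that arm an exemplar and update the cells. If there is no such answer, raise the level of $v$ by one.

For a cluster $I$ with $m_I$ pool arms, define
$$
t_I=1+\big\lceil\log\max\{1,\ m_I/(jK)\}\big\rceil .
$$
Then $\sum_It_I^2\lesssim d+m/(jK)\lesssim d$. The number of $j$-sets of pool arms in $I$ is at most $(em_I/j)^j\le\exp(O(\min\{t_I\lambda_2,\lambda_1\}))$. Fix $2j-1$ pool arms in each unknown cluster. With probability $1-O(\delta)$, the following hold for every $I$.

- The sketches of $I$ up to level $t_I$, and its ladder sketch, are good.
- At level $t_I$, the exemplar of $I$ flags no $j$-set inside $I$.
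- At each level up to $t_I$, it flags every $j$-subset of the fixed arms of every other cluster. Over all $I$, this involves $O(d^24^j)$ tests.

By $(\ast)$ and the last item, Step 1 is possible as long as no level exceeds its $t_I$. At level $t_I$, the chosen set has at most $j-1$ arms of $I$, and therefore at least $j$ undiscovered arms. Step 2 then fails to find one with probability at most $e^{-aj}=e^{-3L}$.

There are fewer than $d$ discoveries, so with probability $1-O(\delta)$ no level exceeds its $t_I$. The loop then ends after $O(d)$ iterations and $O(dj)$ ladders. A false answer *different* has probability $O(dje^{-4L})=O(\delta)$.

Since $\lambda_1\lesssim rL$, the pool batches and the levels together cost
$$
O\Big(dKs+\sum_I(t_I^2M+t_Is)\Big)=O(dKs+dM)=O(T_1+kL/\varepsilon^2).
$$
By Lemma 4(ii), the ladders and their sketches cost $O(dj\,s(a,M')+dM')=O(dF(jL))$. This is $O(B_0)$ because $j\le k/d$. ∎

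### 3.3 Stage 2: Find All

Suppose that every cluster has an exemplar. If $d\ge3$, build the cells again with fresh samples. With probability $1-O(\delta)$ they are exactly the clusters, and the cost is $O(T_2)$.

If $d=2$, we must pay $\log r_*$ in place of $\log k$. Call the two distributions $P$ and $Q$. The following lemma is proved in Appendix A.

**Lemma 7.** Let $y\ge1$. In either variant, at cost $O(F(ky))$ and with probability $1-O(e^{-y})$, we can construct a *vote*. This is a test that takes $O(F(ky)/k)$ fresh samples from an arm and labels it $P$ or $Q$, with error at most $e^{-y}/2$.

For $y=2L,4L,8L,\dots$, construct a vote and make the following attempt. Then make it again with $P$ and $Q$ exchanged.

> For each arm, collect votes until the number of $P$-votes minus the number of $Q$-votes reaches either $-1$ or $h=1+\lceil(\log k)/y\rceil$. Declare the arm $Q$ in the first case and $P$ in the second. Abandon the attempt after $10k$ votes in total. If it finishes with at most $e^{y/2}$ arms declared $P$, output the resulting partition.

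**Correctness.** By the gambler's ruin formula, a $P$-arm is misclassified with probability at most $e^{-y}$. A $Q$-arm is misclassified with probability at most $e^{-yh}\le e^{-y}/k$. Let $r_P$ be the number of $P$-arms.

If $r_P\le2e^{y/2}$, the probability of any mistake is $O(e^{-y/2})$. Otherwise, producing an output requires misclassifying half of the $P$-arms, which has probability at most $2e^{-y}$ by Markov's inequality. Summing over $y$, a wrong output has probability $O(\delta)$.

**Cost.** Suppose that $r_P\le e^{y/2}$. Since $r_P\log k\le r_P\log r_P+k$, we have $r_Ph\le3.5k$. The number of votes is therefore at most $4.5k$ plus twice the number of wrong votes. By Markov's inequality, the attempt is abandoned with probability $O(e^{-y})$.

So with probability $1-O(\delta)$ we stop by the first $y\ge2\log r_*$, and this $y$ is $O(\ell)$. The costs $F(ky)$ grow geometrically, so their sum is $O(F(k\ell))=O(T_2)$.

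### 3.4 Combining the Two Stages

*Proof of Theorem 1(a).* It remains to remove the knowledge of $r$ from Stage 1. Let $B(r')$ be the cost bound of Proposition 6 with parameter $r'$.

In round $t=0,1,\dots$, take the smallest $r'\le k/d$ with $B(r')\le2^tB_0$, if there is one. Run Stage 1 with $r'$, aborting at cost $B(r')$. Then test that the proposed exemplars are pairwise different, with error $e^{-3L-t}$ per pair. Sharing samples between the pairs, this costs $O(dF(3L+t))=O(2^tB_0)$. If they pass, go to Stage 2.

The total probability of accepting wrong exemplars is $O(\delta)$. Let $\bar r=\min(r,\lfloor k/d\rfloor)$. In the first round with $2^tB_0\ge B(\bar r)$ we have $r'\le r$, so that round succeeds with probability $1-O(\delta)$. The cost up to that point is $O(B(\bar r))$.

This is $O(T_1+T_2)$. Indeed, $\bar r\ne r$ only in Variant I with $r>k/2$, and then $B(\bar r)\lesssim B_0$. ∎

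## 4 Clustering Lower Bounds

Fix an algorithm with budget $T$ and error $\delta$. We make it halt within $T$ samples on every input, including inputs that violate the promise.

A majority vote over a constant number of runs lets us assume that $\delta$ is below any fixed constant. Thus $L$ and $\ell$ exceed any fixed constant.

### 4.1 Hard Instances

Let $b=24\varepsilon\le1/2$. Let $n_0=\lfloor n/2\rfloor$ if $d=2$, and $n_0=\lfloor n/4\rfloor$ otherwise. A point $(x,\sigma)\in[n_0]\times\{\pm1\}$ has *label* $x$ and *sign* $\sigma$. Let $\theta\in\{\pm1\}^{n_0}$ be uniformly random. We use two priors on pairs $(P,Q)$, each with an associated number $\beta$.

- **Flat prior.** $Q$ is uniform, and $P(x,\sigma)=Q(x,\sigma)(1+b\theta_x\sigma)$. Put $\beta=b^4/n_0\lesssim\varepsilon^4/n$.
- **Spiked prior with parameter $N\le n_0/30$.** Each label is independently *heavy* with probability $\eta=N/n_0$, and *light* otherwise. Its weight $w_x$ is $1/N$ or $1/n_0$ respectively. Let $Q(x,\sigma)\propto w_x$ and $P(x,\sigma)=Q(x,\sigma)(1+b\theta_x\sigma\mathbf 1\{x\text{ light}\})$. Put $\beta=32e^4b^4N/n_0^2$.

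For $N>n_0/30$, "spiked" will mean flat. In both cases the spiked prior has $\beta\lesssim\varepsilon^4N/n^2$.

Under the flat prior, $d_{\rm TV}(P,Q)=b/2$. Two independent copies of $P$ are $b/4$-far except with probability $e^{-n_0/8}$. Under the spiked prior, there are at most $2N$ heavy labels except with probability $e^{-N/3}$, and then $d_{\rm TV}(P,Q)\ge b/12=2\varepsilon$.

For $d\ge3$, the clusters will be grouped into *families*. Since $n\ge C\log d$, the unused part of the domain carries $d$ pairwise $1/4$-far distributions; random half-size subsets provide them. Assign a different one to each family, and mix it with weight $1/2$ into every distribution of that family. Different families are then $1/8$-far, and distances within a family are halved. The mixing can be simulated, so we suppress it from now on.

We use the spiked prior only when $N\ge CL$, and several flat copies of $P$ in one family only when $n\ge CL$. The separation promise then fails with probability at most $\delta$. So on our random instances with $d$ clusters and parameter $r$, the algorithm errs with probability at most $2\delta$.

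**Tables.** For $A\subseteq[N]$, let $\mathbf P_A$ be the law of the following *table*. Draw $(P,Q)$ from the prior. Then draw $N$ independent samples, from $P$ at the positions in $A$ and from $Q$ elsewhere.

The next two lemmas hold for the flat prior, and for the spiked prior with $N\ge C$. The event $E$ and the set $H$ may use additional independent randomness. The proofs are in Appendix B.

**Lemma 8 (switching).** If $\mathbf P_A(E)\ge1/2$, then
$$
\mathbf P_{A'}(E)\ge\exp\big(-C-C|A\triangle A'|\min\{\varepsilon^2,\beta N\}\big).
$$

**Lemma 9 (hiding).** There is a universal $\alpha>0$ with the following property. Let the table contain $m$ disjoint *blocks* of $s$ positions each, divided into two classes of at least $m/3$ blocks each. Let $S$ consist of $j_1$ uniformly chosen blocks of the first class and $j_2$ of the second. Put $j=j_1+j_2$, $z=m/j$ and $u=\beta s^2$. Assume that $z\ge C$, and that either
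$$
j=1,\qquad\text{or}\qquad j\le z^{3/2}\ \text{ and }\ ju\le\alpha\log z .
$$
Let $H\subseteq[m]$ be computed from the table, with $\mathbb E|H|\le\alpha m$ under $\mathbf P_\emptyset$. If the table is drawn with $P$ on exactly the blocks in $S$, then
$$
\Pr[S\cap H=\emptyset]\ge e^{-Cj(1+u)} .
$$

A change of measure as in Lemma 8 would lose $j^2u$ in the exponent. Lemma 9 loses only $ju$, and this difference produces the factor $\log z$ in $\lambda$.

### 4.2 Lower Bound Against Stage 2

We prove that $T\gtrsim T_2$ by refining the switching argument of [KPS25]. It suffices to show, for either prior and a table of size $N\asymp T/d$, that
$$
1+\frac Tk\min\{\varepsilon^2,\beta N\}\gtrsim\ell. \tag{2}
$$
Since $\ell$ is large, the term $1$ can be dropped. The flat prior then gives the first two terms of $T_2$, and it applies to Variant I because its $Q$ is fixed. After enlarging $T$ by a constant factor, we may assume $T\ge Ck\ell$, so that $N\ge CL$. The spiked prior then gives the third term.

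**Two clusters.** Let $t\in\{r_*-1,r_*\}$. Choose a uniform $t$-set $I$ of arms and a uniform arm $i\notin I$. The minority distribution occupies $I$ in the *null* instance, and $I\cup\{i\}$ in the *alternative*.

Under the null, the run is independent of $i$ given $I$. So arm $i$ is sampled more than $s=\lfloor20T/k\rfloor$ times with probability at most $1/10$. Until that happens, the run can be simulated from a table with $T$ positions for $P$, $T$ for $Q$, and $s$ for arm $i$. The two instances differ only on these last $s$ positions.

We apply Lemma 8 to two events. Each includes the requirement that arm $i$ is sampled at most $s$ times.

- For $t=r_*-1$, require that the output is not the alternative's partition. Given $I$, an output is that partition for at most one of the $k-t\ge3$ choices of $i$. The event therefore has null probability at least $1/2$. Its alternative probability is at most $2\delta$.
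- For $t=r_*$, require that the output is the null's partition. This has null probability at least $1/2$. Under the alternative, $i$ is uniform in $I\cup\{i\}$ given that set and the run. So the alternative probability is at most $1/(r_*+1)$.

The left side of (2) is thus at least a constant times both $\log(1/(2\delta))$ and $\log(r_*+1)$. This proves (2).

**Three or more clusters.** Reserve one cluster of size $r$. Divide the other arms as evenly as possible into $d-1$ clusters, each of size at least $q=\lfloor k/d\rfloor\ge\max(2,r)$. Pair these into $g=\lfloor(d-1)/2\rfloor$ families. Each has its own independent draw of $(P,Q)$ and a uniformly random split of its arms into the two prescribed sizes. Every unpaired cluster forms its own family.

This is the null instance. For the alternative, choose one of the $g$ families uniformly, and swap two uniformly chosen arms, one from each of its clusters.

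Let $E$ be the event that the chosen family gets at most $10T/g$ samples, the two arms together get at most $10T/(gq)$ samples, and the output is the null's partition. By Markov's inequality, $E$ has null probability at least $1/2$. It is determined by a table of size $N\asymp T/d$, on which the two instances differ in $O(T/k)$ positions.

The alternative has the same law as the null, and given the alternative, the swap is still distributed as described. Every swap changes the partition, and at most two swaps produce the same partition. Hence $E$ has alternative probability at most $2\delta\cdot2/(gq^2)\lesssim\delta/k$. Lemma 8 gives (2). ∎

### 4.3 Lower Bound Against Stage 1

We prove that $T\gtrsim T_1$, which completes the proof of Theorem 1(b). Since $\lambda(\cdot)\le2rL$, we have $T_1\lesssim T_2$ if $K\le C$ or $n\le CL$. So assume $K\ge C$ and $n\ge CL$, and as before $T\ge Ck\ell$.

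**The instances.** There are $g$ families, each with a fixed set of at least $\lfloor k/g\rfloor$ arms. There are also $p=d-g$ *small clusters* of size $r$. A small cluster has a distribution $P$ of its family, and all other arms have their family's $Q$. We use two layouts.

- **Layout (a).** Take $g=1$ and the flat prior. Each small cluster has its own independent $\theta$. Put $\bar\beta=\varepsilon^4/n$.
- **Layout (b).** Take $p=\lceil d/4\rceil$. The families use independent copies of the spiked prior, with $N\asymp T/g$ as specified below. Each family contains at most one small cluster. Put $\bar\beta=\varepsilon^4T/(gn^2)$.

In both layouts $\beta\lesssim\bar\beta$. Let $z_0=k/(gr)$. We will show that
$$
U:=\bar\beta\,(rT/k)^2\gtrsim\lambda(z_0). \tag{3}
$$
Layout (a) then gives the first term of $T_1$, including in Variant I. Layout (b), where $g\asymp d$ and $z_0\ge K$, gives the second.

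Fix an integer $1\le j\le r$. Write $r=j_1q+j_2(q+1)$, where $q=\lfloor r/j\rfloor$ and $j_1+j_2=j$. In each family, form $\lfloor jz_0/8\rfloor$ *groups* of $q$ arms and as many groups of $q+1$ arms, all disjoint.

A small cluster is the union of $j_1$ groups of the first kind and $j_2$ of the second, all in one family. Let $\Pi_t$ be the instance with $t$ small clusters, placed uniformly at random subject to disjointness and the rule of the layout. Then $\Pi_p$ has $d$ clusters, and the smallest has size $r$.

**The simulation.** Take $t=p-1$, or take $t=p$ if $d\ge3$. View $\Pi_{t+1}$ as $\Pi_t$ with one more small cluster, placed on a set $S$ of free groups in a *target* family. Since $K\ge C$, that family has $m\asymp jz_0$ free groups, with at least $m/3$ of each kind.

In layout (b), the target is uniform among at least $g/5$ free families, independently of a run on $\Pi_t$. So in either layout, under $\Pi_t$, it gets more than $T'=\lceil15T/(\alpha g)\rceil$ samples with probability at most $\alpha/3$.

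Take a table of size $N=\lceil(1+3/\alpha)T'\rceil$. Give each free group a block of $s=\lfloor3T'/(\alpha m)\rfloor$ positions, and keep $T'$ spare positions. Simulate the algorithm as follows.

- Generate the other families and the first $t$ small clusters directly.
- Answer the first $s$ requests to a free group from its block.
- Answer all remaining requests from the spare positions.

If the target family gets more than $T'$ requests, stop and set $H=[m]$. Otherwise, put into $H$ the groups requested more than $s$ times. There are at most $\alpha m/3$ of them.

Under $\mathbf P_\emptyset$, this simulates a run on $\Pi_t$. With $P$ on the blocks in $S$, it coincides with a run on $\Pi_{t+1}$ whenever $S\cap H=\emptyset$. We now enlarge $H$ according to the output.

- For $t=p-1$, at most one choice of $S$ makes the output correct for $\Pi_p$. Add its $j\le\alpha m/3$ groups to $H$. Then $S\cap H=\emptyset$ forces an error on $\Pi_p$, so this event has probability at most $2\delta$.
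- For $t=p$, set $H=[m]$ unless the output is the partition of $\Pi_p$. Then $S\cap H=\emptyset$ forces the output to miss exactly the last of the $p+1$ small clusters. These clusters are exchangeable, so this event has probability at most $1/(p+1)$.

In both cases $\mathbb E|H|\le\alpha m$ under $\mathbf P_\emptyset$, provided that $2\delta\le\alpha/3$. Moreover, $u=\beta s^2\lesssim U/j^2$. Lemma 9 therefore gives
$$
j+U/j\gtrsim L\qquad\text{if } j=1,\ \text{ or if }\ j\le cz_0^{3/2}\ \text{ and }\ U/j\le c\log z_0. \tag{4}
$$

**Choosing $j$.** Taking $j=1$ gives $U\gtrsim L$. Next take $j=\min(r,\lfloor c'L\rfloor)$, with $c'$ small enough that the term $j$ in (4) can be dropped.

If $j\le cz_0^{3/2}$, then either $U/j>c\log z_0$, or (4) gives $U/j\gtrsim L$. Hence $U\gtrsim j\min(L,\log z_0)$.

If $j>cz_0^{3/2}$, we use the bound $T\gtrsim T_2$ already proved. In both layouts it gives $U\gtrsim rL/z_0\ge j^2/z_0\gtrsim j\log z_0$.

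Together with $U\gtrsim L$, this proves (3). ∎

## 5 Conclusion and Future Work

Theorem 1 determines the sample complexity of both variants up to a universal constant. It leaves the following questions open.

- **Running time.** Case 2 of Stage 1 searches over sets of $\Theta(\min(r,L))$ arms. Can the same sample bound always be attained in polynomial time?
- **Rounds of adaptivity.** Our algorithm is more sequential than that of [KPS25]. How many rounds does optimality require?
- **Other models.** We have not treated the expected number of samples, or $d\ge3$ clusters of which some have known distributions.

## Appendix A. Derivation of Algorithmic Upper Bounds

### A.1 Proof of Lemma 2 (Closeness Test)

Let $Z_x$ be the summand of $Z$ at $x$. Put $y_x=s(D(x)+Q(x))$ and $\Delta_x=s|D(x)-Q(x)|$.

**The mean.** Let $\varphi,\psi$ be the characteristic functions of $X_x,Y_x$. The identity $|w|=\frac2\pi\int_0^\infty(1-\cos tw)\,t^{-2}dt$ gives
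$$
\mathbb EZ_x=\frac2\pi\int_0^\infty\frac{|\varphi(t)-\psi(t)|^2}{t^2}\,dt .
$$
For $0\le t\le1/(1+\sqrt{y_x}+\Delta_x)$, we have
$$
|\varphi(t)-\psi(t)|\ge e^{-y_x(1-\cos t)}\big|e^{\Delta_x(e^{it}-1)}-1\big|\gtrsim\Delta_xt,
$$
because $|e^w-1|\ge|w|/4$ for $|w|\le1$. Hence $\mathbb EZ_x\gtrsim\Delta_x^2/(1+\sqrt{y_x}+\Delta_x)$.

If $D=Q$, then $\mathbb EZ=0$. If $d_{\rm TV}(D,Q)\ge\varepsilon$, then $\sum_x\Delta_x\ge2s\varepsilon$, and Cauchy–Schwarz gives
$$
\mathbb EZ\ge\tau:=\frac{c\,s^2\varepsilon^2}{n+\sqrt{sn}+s\varepsilon}.
$$

**Concentration.** Let $|t|\le1$. Adding one sample changes $Z_x$ by at most 2. Reveal the samples at $x$ as a Poisson process of total intensity $2y_x$. The resulting Doob martingale has jumps of size at most 2, so
$$
\log\mathbb Ee^{t(Z_x-\mathbb EZ_x)}\le2y_x(e^{2|t|}-1-2|t|)\lesssim t^2y_x .
$$

When $y_x\le1$ there is a better bound. Let $W\sim\mathrm{Poi}(2y_x)$ count the samples at $x$. Then $|Z_x|\le2W\mathbf 1\{W\ge2\}$, so the same logarithm is at most $t^2\,\mathbb E[Z_x^2e^{|Z_x|}]\lesssim t^2y_x^2$.

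The points with $D(x)\le2Q(x)$ contribute at most $9V$ to $\sum_x\min(y_x,y_x^2)$. At the other points $\Delta_x\ge y_x/3$, so $\min(y_x,y_x^2)\lesssim\mathbb EZ_x$. By independence,
$$
\log\mathbb Ee^{t(Z-\mathbb EZ)}\lesssim t^2(V+\mathbb EZ).
$$
Thresholding at $\tau/2$ therefore errs with probability at most $\exp(-c\min\{\tau,\tau^2/V\})$. Finally,
$$
\tau\gtrsim\min\{s^2\varepsilon^2/n,\ s^{3/2}\varepsilon^2/\sqrt n,\ s\varepsilon\},\qquad V\le\min\{s,\ 34s^2/M\}.
$$
Since $M\le n$, both $\tau$ and $\tau^2/V$ are $\gtrsim\min\{s\varepsilon^2,s^2\varepsilon^4M/n^2\}$. ∎

### A.2 Proof of Lemma 3 (Sketches)

If $Q$ is known, split $x$ into $\lfloor nQ(x)\rfloor+1$ pieces. There are at most $2n$ pieces, each of mass at most $1/n$, so $V\le s^2/n$.

Otherwise, we may assume $M\le n$. If $M\le3L$, no splitting is needed, since $V\le s\le s^2/M$.

If $M>3L$, draw $\mathrm{Poi}(M)$ samples, and split $x$ into $1+N_x$ pieces, where $N_x$ is its count. The domain exceeds $10n$ points with probability at most $e^{-M}$. Put $y_x=MQ(x)$ and $\kappa=3L/M$. For all $s\ge3L$,
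$$
V\le\frac{s^2}{3LM}\sum_x\xi_x,\qquad \xi_x=y_x\min\Big\{1,\frac{\kappa y_x}{1+N_x}\Big\}.
$$
We have $\xi_x\le2\kappa y_x+\xi'_x$, where $\xi'_x=\min(y_x,\kappa y_x^2)\,\mathbf 1\{N_x<y_x/2\}$. Since $\Pr[N_x<y_x/2]\le e^{-y_x/8}$,
$$
\mathbb Ee^{\xi'_x/16}\le1+e^{-y_x/8}\,\frac{\kappa y_x^2}{16}\,e^{y_x/16}\le1+\kappa y_x .
$$
The $\xi'_x$ are independent and $\sum_x\kappa y_x=3L$. So $\sum_x\xi'_x\le32\cdot3L$ except with probability $e^{-3L}$, and then $V\le34s^2/M$. ∎

### A.3 Proof of Lemma 7 (Votes)

In Variant II, apply Lemma 5 with $x=ky$. Estimate $P(A)$ and $Q(A)$ to within $\gamma/10$. A vote compares the empirical mass of $A$ with the midpoint of these estimates. By Hoeffding's inequality, each estimate and each vote needs $O(y/\gamma^2)=O(F(ky)/k)$ samples.

In Variant I, we use the reduction of [G20]. It is a randomized map into $[6n]$ that sends $Q$ to the uniform distribution, and sends distributions $\varepsilon$-far from $Q$ to distributions $\varepsilon/3$-far from uniform. So we may assume that $Q$ is uniform on $[n]$.

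Let $s=CF(ky)$, without the cube-root term. If $s>n$, the omitted term is at most $(ns^2)^{1/3}\le s$, and the Variant II construction is affordable.

Suppose that $s\le n$. Let $A$ be the set of elements seen in $\mathrm{Poi}(s)$ samples from $P$. Put $\mu=s/n\le1$, $p_x=sP(x)$ and $\Delta_x=p_x-\mu$. Since $\sum_x\Delta_x=0$,
$$
s\,(P(A)-Q(A))=\sum_x\xi_x,\qquad \xi_x=\Delta_x\big(e^{-\mu}-\mathbf 1\{x\notin A\}\big),
$$
and the summands are independent. Let $t=e^{-4}$.

- If $p_x\le4$, then $\mathbb E\xi_x=\Delta_x(e^{-\mu}-e^{-p_x})\ge e^{-4}\Delta_x^2$. Hoeffding's lemma gives $\mathbb Ee^{-t\xi_x}\le e^{-c\Delta_x^2}$.
- If $p_x>4$, then $\mathbb Ee^{-t\xi_x}\le\exp\big(-t\Delta_x/e+t\Delta_xe^{-(1-t)p_x}\big)\le e^{-c\Delta_x}$.

By Cauchy–Schwarz, $\sum_x\min(\Delta_x^2,|\Delta_x|)\ge(2s\varepsilon)^2/(n+2s\varepsilon)\ge s^2\varepsilon^2/n$. So except with probability $e^{-cs^2\varepsilon^2/n}+e^{-s/3}=O(e^{-y})$, we have
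$$
P(A)-Q(A)\ge\gamma:=cs\varepsilon^2/n,\qquad Q(A)\le2s/n .
$$
A vote thresholds the empirical mass of $A$ at $Q(A)+\gamma/2$. By the multiplicative Chernoff bound, it needs $O(y(s/n)/\gamma^2)=O(yn/(s\varepsilon^4))=O(s/k)$ samples. ∎

## Appendix B. Derivation of Lower Bounds

### B.1 Reduction to a Sign Model

The *sign model* $\mathbf S_A$ with bias $b_0\le b$ is defined as follows. The labels $X_1,\dots,X_N$ have the same law as in the table; this law does not depend on $A$. Independently, $\theta$ is uniform. Given both, the signs $\sigma_t$ are independent, with mean $b_0\theta_{X_t}$ for $t\in A$ and mean 0 otherwise.

**Lemma 10.** For either prior, there is a $b_0\le b$ with $b_0^4\Pr[X_1=X_2]\le\beta$ for which the following holds. One randomized map, the same for all $A$, takes a sample of $\mathbf S_A$ and either fails or outputs a table. It fails with probability at most $e^{-N/4}$, and never for the flat prior. It outputs a table in any given event $E$ with probability at most $\mathbf P_A(E)$.

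*Proof.* For the flat prior, take $b_0=b$ and the identity map.

For the spiked prior, let $W=\sum_xw_x\ge1$. Then $\Pr[X_1=X_2]\le\mathbb E\sum_xw_x^2\le2/N$. Take $b_0=\rho b$, where $\rho=2e\sqrt\eta\le1$. This gives the bound by $\beta$.

Attach to the table a variable $\Gamma$, equal to $1/W$ times a sum of $N$ independent standard exponentials. Then $\Pr[\Gamma>2N]\le e^{-N/4}$.

Let $N_x$ be the count of label $x$. As a function of $w$, the likelihood of the labels and $\Gamma$ is proportional to $\prod_xw_x^{N_x}e^{-\Gamma w_x}$. So given the labels and $\Gamma$, different labels are light independently. When $\Gamma\le2N$, the probability $\pi_x$ that $x$ is light satisfies
$$
\pi_x\le e^2\eta^{N_x-1}.
$$
Under this conditioning, the signs at different labels are independent. For a nonempty set $B$ of positions with label $x$, the mean of $\prod_{t\in B}\sigma_t$ is $\pi_xb^{|B|}$ if $B\subseteq A$ and $|B|$ is even, and 0 otherwise. The sign model has the same description with $b_0^{|B|}$ in place of $\pi_xb^{|B|}$.

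The map samples $\Gamma$ given the labels, and fails if $\Gamma>2N$. Otherwise, for each $x$ with $N_x\ge2$, it multiplies the signs at $x$ by an independent vector $\zeta\in\{\pm1\}^{N_x}$. The density of $\zeta$ with respect to the uniform law is
$$
1+\pi_x\sum_{B\ne\emptyset,\ |B|\text{ even}}\rho^{-|B|}\prod_{t\in B}\zeta_t .
$$
This is nonnegative, because $\pi_x(2/\rho)^{N_x}\le e^2(2\sqrt\eta/\rho)^{N_x}\le1$. After the multiplication, all moments of the signs agree with those in the table. Hence so do the conditional laws. ∎

Below we write $a=\tanh^{-1}b_0\le1.1\,b_0$.

### B.2 Proof of Lemma 8 (Switching)

We first show that
$$
\mathrm{KL}(\mathbf S_A\,\|\,\mathbf S_{A'})\le|A\triangle A'|\,\min\{b^2,\ 5\beta|A\cup A'|\}. \tag{5}
$$
Condition on the labels, and reveal the signs one at a time, starting with those in $A\cap A'$. Only the positions $t\in A\triangle A'$ contribute to the chain rule.

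At such a position, one model makes $\sigma_t$ uniform given the past. The other gives it mean $b_0\tanh(a\Sigma)$, where $\Sigma$ is a sum of $v$ earlier signs in $A\cup A'$ with the same label. In either direction, the contribution is at most $b_0^2\,\mathbb E\tanh^2(a\Sigma)$, which is at most $b^2$.

Given $\theta$, the mean of $\Sigma$ is at most $b_0v$ in absolute value, and its variance is at most $v$. Therefore
$$
\mathbb E\tanh^2(a\Sigma)\le2\min(1,ab_0v)^2+2a^2v\le5b_0^2v .
$$
Averaging over the labels gives $\mathbb Ev\le|A\cup A'|\Pr[X_1=X_2]$, which proves (5).

Let $E'$ be the event that the map of Lemma 10 outputs a table in $E$. Then $\mathbf S_A(E')\ge1/4$ and $\mathbf S_{A'}(E')\le\mathbf P_{A'}(E)$. By the data processing inequality,
$$
\log\frac1{\mathbf S_{A'}(E')}\le4\big(\mathrm{KL}(\mathbf S_A\|\mathbf S_{A'})+\log2\big),
$$
and the lemma follows from (5). ∎

### B.3 Proof of Lemma 9 (Hiding)

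The idea is to plant $P$ on about $60j$ blocks and show that $H$ catches few of them. A random $j$-subset of the planted blocks then avoids $H$ with probability $e^{-O(j)}$. Finally, we remove the extra planted blocks at the price of another factor $e^{-O(j)}$.

By Lemma 10, we may work in the sign model, setting $H=[m]$ when the map fails. Let $\mathbb E_0$ denote expectation under $\mathbf S_\emptyset$. Then $\mathbb E_0|H|\le2\alpha m$. Let $\mathcal F$ be the family of possible sets $S$.

**Step 1: Removing the evidence within single blocks.** For a set $G$ of blocks, let $\Lambda_G$ be the likelihood ratio, against $\mathbf S_\emptyset$, of the model biased on $G$. Write $\Lambda_i$ for a single block.

Let $\mu_{ix}=\tanh(a\sum_t\sigma_t)$, where the sum is over the positions of block $i$ with label $x$. Given $\theta$, block $i$ has likelihood ratio $\Lambda_i\prod_x(1+\theta_x\mu_{ix})$. Hence
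$$
\Lambda_G=\Psi_G\prod_{i\in G}\Lambda_i,\qquad \Psi_G:=\prod_x\mathbb E_{\theta_x}\prod_{i\in G}(1+\theta_x\mu_{ix}).
$$
Given the labels, the $\mu_{ix}$ are independent and symmetric under $\mathbf S_\emptyset$. So each $\Psi_G$ is a positive probability density, and $\Psi_{\{i\}}=1$.

By (5), $\mathbb E_0[-\log\Lambda_i]\le5u$. Also $\mathbb E_0(\log\Lambda_i)^+\le\mathbb E_0\Lambda_i=1$. By Markov's inequality, $\Lambda_i<e^{-(1+5u)/\alpha}$ with probability at most $\alpha$.

Add all such blocks to $H$, so that now $\mathbb E_0|H|\le3\alpha m$. On the event $S\cap H=\emptyset$, we have $\Lambda_S\ge e^{-Cj(1+u)}\Psi_S$. It therefore suffices to prove
$$
\Phi:=\frac1{|\mathcal F|}\sum_{S\in\mathcal F}\mathbb E_0\big[\Psi_S\mathbf 1\{S\cap H=\emptyset\}\big]\ge e^{-Cj}. \tag{6}
$$
For $j=1$ we have $\Phi\ge1-9\alpha$. From now on, assume $j\le z^{3/2}$ and $ju\le\alpha\log z$.

**Step 2: A second moment bound.** Given the labels, put $\nu_{ix}=\mathbb E_0\mu_{ix}^2$ and $\kappa_{il}=\sum_x\nu_{ix}\nu_{lx}$. The number $\nu_{ix}$ is at most $a^2$ times the count of $x$ in block $i$. Averaging over the labels therefore gives $\mathbb E\kappa_{il}\le1.5u$ for $i\ne l$.

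Let $S\subseteq G\cap G'$ and $I=(G\cap G')\setminus S$. We claim that, given the labels,
$$
\mathbb E_0\frac{\Psi_G\Psi_{G'}}{\Psi_S}\le\exp\Big(\sum_{\{i,l\}\subseteq I}\kappa_{il}+2\sum_{i\in I,\ l\in S}\kappa_{il}\Big), \tag{7}
$$
where the first sum is over pairs of distinct blocks.

Both sides factor over the labels, so fix $x$ and drop it from the notation. Under the density $\Psi_S$, let $\bar\mu$ be the posterior mean of $\theta$ given $(\mu_l)_{l\in S}$. Let $\theta,\theta'$ be independent draws from this posterior. Integrating out the blocks outside $S$ shows that the factor on the left equals
$$
\mathbb E\prod_{i\in I}(1+\theta\theta'\nu_i)=E_{\rm even}+E_{\rm odd}\,\mathbb E\bar\mu^2 .
$$
Here $E_{\rm even}$ and $E_{\rm odd}$ are the sums of $\prod_{i\in B}\nu_i$ over the even and the odd subsets $B\subseteq I$. Every even set can be split into pairs, and every odd set is an even set plus one element. So
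$$
E_{\rm even}\le\prod_{\{i,l\}\subseteq I}(1+\nu_i\nu_l),\qquad E_{\rm odd}\le E_{\rm even}\sum_{i\in I}\nu_i .
$$
Write $\mathsf I$ for mutual information. By Pinsker's inequality and the independence of the $\mu_l$ given $\theta$,
$$
\mathbb E\bar\mu^2\le2\,\mathsf I\big(\theta;(\mu_l)_{l\in S}\big)\le2\sum_{l\in S}\mathsf I(\theta;\mu_l)\le2\sum_{l\in S}\nu_l .
$$
The last step uses $\mathsf I(\theta;\mu_l)=\mathbb E_0[(1+\mu_l)\log(1+\mu_l)]\le\nu_l$. These bounds give (7).

**Step 3: Planting a larger set.** Put $p=60/z$ and $h=\frac1{10}\log z$. Form $S^+$ by including each block independently with probability $p$. Let
$$
G=\Big\{i\in S^+:\ \sum_{l\in S^+\setminus\{i\}}\kappa_{il}\le h\Big\}.
$$
Let $\mathbf Q$ be the law obtained by drawing the labels and $S^+$, and then drawing the signs with density $\Psi_G$. For a set $S$ of blocks, define a function of the table by averaging over $S^+$:
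$$
f_S=\mathbb E_{S^+}\big[\mathbf 1\{S\subseteq G\}\,\Psi_G\ \big|\ S\subseteq S^+\big].
$$
For every event $E$ determined by the table and the randomness of $H$,
$$
\mathbf Q(S\subseteq G,\ E)=p^{|S|}\,\mathbb E_0[f_S\mathbf 1_E]. \tag{8}
$$

**Step 4: Few planted blocks are lost.** Given $i\in S^+$, the sum in the definition of $G$ has mean at most $90ju\le900\alpha h$. By Markov's inequality, $\mathbb E|S^+\setminus G|\le900\alpha\cdot60j$.

Next we show that $\mathbb E_0f_{\{i\}}^2\le2$. Take two independent copies of $S^+$, both conditioned to contain $i$. Fix the labels and the first copy; only the case $i\in G$ contributes. Let $\xi_l$ indicate membership in the second copy. By (7) with $S=\emptyset$, it suffices to bound the expectation of
$$
\exp\Big(\sum_{\{l,l'\}\subseteq G}\kappa_{ll'}\xi_l\xi_{l'}\Big).
$$

We use Finner's inequality [F92]. Let nonnegative functions $g_B$ depend on subsets $B$ of a family of independent variables. Let the weights $\omega_B\ge0$ satisfy $\sum_{B\ni l}\omega_B\le1$ for every $l$. Then $\mathbb E\prod_Bg_B^{\omega_B}\le\prod_B(\mathbb Eg_B)^{\omega_B}$.

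Take $g_{ll'}=e^{h\xi_l\xi_{l'}}$ and $\omega_{ll'}=\kappa_{ll'}/h$. These weights are admissible by the definition of $G$. We have $\mathbb Eg_{ll'}\le1+pe^h$ for the pairs containing $i$, and $\mathbb Eg_{ll'}\le1+p^2e^h$ for the others. This gives the bound $\exp(pe^h+p^2e^h|S^+|/2)$. Averaging over the first copy,
$$
\mathbb E_0f_{\{i\}}^2\le\exp\big(O(z^{-0.9}+jz^{-1.9})\big)\le2,
$$
since $j\le z^{3/2}$ and $z\ge C$.

By (8) and Cauchy–Schwarz,
$$
\mathbb E_{\mathbf Q}|G\cap H|\le p\sum_i\sqrt{2\,\mathbf S_\emptyset(i\in H)}\le60j\sqrt{6\alpha}.
$$
So for small $\alpha$, the expected number of blocks of $S^+$ outside $G\setminus H$ is at most $j$. This number exceeds $9j$ with probability at most $1/9$.

By a Chernoff bound, $S^+$ has at least $10j$ blocks of each class, except with probability $2e^{-2.5}$. Hence, with $\mathbf Q$-probability at least $1/2$, the set $G\setminus H$ contains a member of $\mathcal F$.

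**Step 5: Removing the extra blocks.** Let $S\in\mathcal F$, and let $G,G'$ come from two independent copies of $S^+$ conditioned to contain $S$. When $S\subseteq G\cap G'$, the exponent in (7) is at most $2h|I|$, by the definition of $G$. The set $I$ lies in both copies of $S^+$, and each block outside $S$ does so independently with probability $p^2$. Therefore
$$
\mathbb E_0[f_S^2/\Psi_S]\le(1+p^2e^{2h})^m\le\exp(3600\,jz^{-0.8})\le e^j .
$$
By Step 4, (8) and Cauchy–Schwarz,
$$
\frac12\le\sum_{S\in\mathcal F}\mathbf Q(S\subseteq G\setminus H)=p^j\sum_{S\in\mathcal F}\mathbb E_0\big[f_S\mathbf 1\{S\cap H=\emptyset\}\big]\le p^j|\mathcal F|\sqrt{e^j\,\Phi}.
$$
Since $p^j|\mathcal F|\le(pm)^j/j!\le(60e)^j$, this proves (6). ∎
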